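\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Quad}{\mathbb{R}_{\ge0}^2}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\arcosh}{arcosh}

\title{Counting Markov triples with fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Risager recently proved that the number of Markov triples with largest entry
at most $x$ is $C(\log 3x)^2+o(\log x)$. He gave an explicit error term, and a
better one under the quasi-Riemann hypothesis. We give a short proof of both.
Lattice points in the McShane--Rivin ball are counted column by column, without
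Fourier analysis, and what we need about the boundary of the ball is read off
from one linear recurrence. We also show that the better error term holds
unconditionally.
\end{abstract}

\maketitle

\section{Introduction}

A Markov triple is a solution in positive integers $m_1\le m_2\le m_3$ of
\[
m_1^2+m_2^2+m_3^2=3m_1m_2m_3 .
\]
Let $M(x)$ be the number of these with $m_3\le x$. Zagier \cite{Zagier} showed
that $M(x)$ differs from $C(\log 3x)^2$, where $C=0.180717\ldots$, by
$O(\log x\,(\log\log x)^2)$. McShane and Rivin \cite{MR1,MR2} removed one
factor $\log\log x$. The first error term below $\log x$ is due to Risager, and
our purpose is to give a simpler proof of his result.

\begin{thm}[{Risager \cite[Thm.~1]{Risager}}]\label{thm:main}
As $x\to\infty$,
\begin{equation}\label{eq:first}
M(x)=C(\log 3x)^2+O\left(\frac{\log x\,(\log\log\log x)^{1/10}}
{(\log\log x)^{3/10}}\right).
\end{equation}
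If $\zeta(s)$ has no zeros in a half-plane $\Re s>1-\delta$ with $\delta>0$
(the quasi-Riemann hypothesis), then
\begin{equation}\label{eq:second}
M(x)=C(\log 3x)^2+O\left(\frac{\log x}{(\log\log x)^{1/2}}\right).
\end{equation}
\end{thm}

A proof of the quasi-Riemann hypothesis has been announced in \cite{OpenAI}.
It turns out not to be needed here. One further paragraph, using a theorem of
Motohashi and Ramachandra from 1976, gives the following.

\begin{thm}\label{thm:unconditional}
The estimate \eqref{eq:second} holds unconditionally.
\end{thm}

We add some remarks on the proof and its sources.
\begin{enumerate}
\item The main step, here as in \cite{Risager}, is to count all lattice points
in a McShane--Rivin ball of radius $R$ with error $O(R/(\log R)^{3/2})$.
Risager smooths the ball, applies Poisson summation in the plane and again along
each rational line, and bounds the resulting sums through a sampling inequality
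for concave functions and estimates for convex caps. We replace all of this by
Lemma~\ref{lem:blocks}, an elementary device of I.~M.~Vinogradov
\cite[Problems for Chap.~III]{Vinogradov}. One parameter has to be chosen
instead of four.

\item The reason for the saving was found by Risager: few rational numbers are
close to slopes of the boundary, and a norm computation in a real quadratic
field shows that each is close only along a short arc.
Proposition~\ref{prop:slopes}(iii) and Lemmas~\ref{lem:cells}
and~\ref{lem:intervals} are our versions of \cite[Lemmas 3 and 5--7]{Risager},
and the M\"obius inversion for Theorem~\ref{thm:main} also follows his. The
norm computation becomes shorter because the conjugate is controlled by the
norm itself, so no reduction of the lattice basis is required.

\item Risager quotes the normal-turn estimates of Doan, Li and Nguyen
\cite{DLN}. We prove what we need of them in a few lines, as
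Proposition~\ref{prop:slopes}(i) and (ii). The formula for the tangents on which
this rests, Lemma~\ref{lem:tangent}, is known. It was derived from the same
recurrence by Hines \cite{Hines}; see also Gaster \cite{Gaster}, \cite{DLN} and
\cite[Prop.~4]{Risager}. We include the proof.

\item Apart from textbook facts, the proof of Theorem~\ref{thm:main} quotes
only the Markov tree, the existence of the McShane--Rivin norm, and the two
bounds for $\sum_{n\le y}\mu(n)$ that are also used in \cite{Risager}.
\end{enumerate}

\section{The modular punctured torus and its norm}\label{sec:torus}

Let $X$ be the quotient of the hyperbolic plane by the commutator subgroup of
$\mathrm{PSL}_2(\ZZ)$. Identify $H_1(X,\ZZ)$ with $\ZZ^2$ so that $e_1=(1,0)$,
$e_2=(0,1)$ and $e_1-e_2$ are the classes of the three shortest closed
geodesics. Each primitive $u\in\ZZ^2$ is the class of one oriented simple closed
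geodesic. The absolute value $t_u=t_{-u}$ of its trace is a positive multiple
of~$3$, and $t_{e_1}=t_{e_2}=3$. Call $u,v\in\ZZ^2$ \emph{neighbours} if
$\det(u,v)=\pm1$. We use three classical facts.

\smallskip
\noindent\emph{Trace identities} (Fricke, Cohn \cite{Cohn}). For neighbours
$u,v$,
\begin{equation}\label{eq:fricke}
t_{v+u}+t_{v-u}=t_ut_v,\qquad t_{v+u}\,t_{v-u}=t_u^2+t_v^2 .
\end{equation}

\noindent\emph{The Markov tree} (see \cite[Chap.~3]{Aigner} and
\cite[Sec.~1]{Gaster}). For neighbours $u,v\in\Quad$ we have $t_{v+u}>t_{v-u}$.
Markov triples are in bijection with the primitive vectors $(m,n)$ with
$0\le n\le m$, in such a way that the largest entry of the triple is
$t_{(m,n)}/3=t_{(n,m)}/3$.

\smallskip
\noindent\emph{The norm} (McShane and Rivin \cite{MR1,MR2}). There is a norm
$\nm{\cdot}$ on $\RR^2$ such that
\[
t_u=2\cosh\nm{u}\qquad\text{for all primitive }u\in\ZZ^2 .
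\]
Thus $\nm{u}$ is half the length of the geodesic. For a treatment without
hyperbolic geometry, see O'Sullivan \cite{OSullivan}.

\smallskip
Let $A$ be the area of the part of the unit ball in $\Quad$. Put
\[
N(R)=\#\{(m,n)\in\ZZ^2: m\ge1,\ n\ge0,\ \nm{(m,n)}\le R\},
\]
and let $P(R)$ be the number of primitive vectors in this set. The triples
$(1,1,1)$ and $(1,1,2)$ correspond to $(1,0)$ and $(1,1)$, and every other
triple corresponds to two vectors $(m,n)$, $(n,m)$. Hence for $x\ge2$,
\begin{equation}\label{eq:MP}
M(x)=\tfrac12P(R)+1,\qquad R=\arcosh(3x/2)=\log 3x+O(x^{-2}).
\end{equation}
In Sections~\ref{sec:ball} and~\ref{sec:lattice} all implied constants are
absolute.

\section{The boundary of the McShane--Rivin ball}\label{sec:ball}

\subsection{Tangents in rational directions}

Write $\hat u=u/\nm{u}$. The boundary of the unit ball is a convex curve, so it
has two one-sided tangents at each point. For neighbours $u,v$, let
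$\lambda_{u,v}$ be the linear form for which $\lambda_{u,v}=1$ is the tangent at
$\hat u$ on the side of $v$. The other tangent at $\hat u$ is
$\lambda_{u,-v}=1$.

\begin{lemma}\label{lem:tangent}
Let $u,v$ be neighbours, $r=e^{\nm{u}}$ and $\Delta=t_u^2-4$. Then $r$ is a
quadratic unit with conjugate $r^{-1}$, and there are positive conjugates
$\alpha,\alpha'\in\Delta^{-1}\ZZ[r]$ such that
\begin{gather*}
\alpha+\alpha'=t_v,\qquad \alpha\alpha'=1+4/\Delta,\\
\lambda_{u,\pm v}(u)=\log r,\qquad \lambda_{u,v}(v)=\log\alpha,\qquad
\lambda_{u,-v}(v)=-\log\alpha'.
\end{gather*}
If $u,v\in\Quad$, then $\alpha>t_v/2$.
\end{lemma}

\begin{proof}
The first claim holds because $r+r^{-1}=t_u$ is an integer $\ge3$. Note that
$\Delta=(r-r^{-1})^2$. By \eqref{eq:fricke} we have
$t_{v+(k+1)u}+t_{v+(k-1)u}=t_ut_{v+ku}$, so for all $k\in\ZZ$,
\[
t_{v+ku}=\alpha r^k+\alpha'r^{-k},\qquad\text{where}\quad
\alpha=\frac{t_{v+u}-t_vr^{-1}}{r-r^{-1}}\in\Delta^{-1}\ZZ[r]
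\]
and $\alpha'$ is the conjugate of $\alpha$. Taking $k=0,\pm1$ and using
\eqref{eq:fricke} again, we get
\[
\alpha+\alpha'=t_v,\qquad
\Delta\alpha\alpha'=t_{v+u}t_{v-u}-t_v^2=t_u^2,\qquad
(\alpha-\alpha')\sqrt\Delta=t_{v+u}-t_{v-u}.
\]
So $\alpha,\alpha'>0$, and $\alpha>\alpha'$ if $u,v\in\Quad$.

Let $\lambda_k$ be the linear form that agrees with the norm at $u$ and at
$v+ku$. The line $\lambda_k=1$ is a secant through $\hat u$, and it tends to the
tangent $\lambda_{u,v}=1$ as $k\to\infty$. We have $\lambda_k(u)=\log r$ and
\[
\lambda_k(v)=\nm{v+ku}-k\nm{u}=\log t_{v+ku}-k\log r+o(1)\longrightarrow
\log\alpha .
\]
Replacing $v$ by $-v$ interchanges $\alpha$ and $\alpha'$.
\end{proof}

The part of the boundary in $\Quad$ runs from $(0,b)$ to $(b,0)$, where
$b=1/\nm{e_1}>1$. Since $\alpha>t_v/2>1$ in the lemma, the forms
$\lambda_{e_2,e_1}$ and $\lambda_{e_1,e_2}$ that define its end tangents have
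positive coefficients. By convexity, this arc is therefore the graph of a
concave function $f$ on $[0,b]$ whose one-sided derivatives lie between two
negative constants.

Use coordinates $(\xi,\eta)$, and say that the form $(\theta\xi+\eta)/c$ has
\emph{steepness} $\theta$. A tangent to the graph at $(\xi_0,f(\xi_0))$ has
$\theta\asymp1$ and $c=\theta\xi_0+f(\xi_0)\asymp1$. If
$\lambda=(\theta\xi+\eta)/c$ and $\lambda^*=(\theta^*\xi+\eta)/c^*$ with
$c,c^*\asymp1$, and $u,v$ are neighbours, then computing the determinant of
$(\lambda,\lambda^*)$ in the bases $e_1,e_2$ and $u,v$ gives
\begin{equation}\label{eq:det}
\abs{\theta-\theta^*}\asymp
\abs{\lambda(u)\lambda^*(v)-\lambda(v)\lambda^*(u)} .
\end{equation}
Let $\theta_{u,v}$ be the steepness of $\lambda_{u,v}$. We apply \eqref{eq:det}
three times.

\begin{prop}\label{prop:slopes}
There is a constant $K$ such that for all neighbours $u,v\in\Quad$:
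\begin{enumerate}
\item[(i)] $\abs{\theta_{u,v}-\theta_{v,u}}\ll e^{-\nm{u}-\nm{v}}$;
\item[(ii)] $\abs{\theta_{u,v}-\theta_{u,-v}}\gg e^{-2\nm{u}}$ if
$u\ne e_1,e_2$;
\item[(iii)] $\abs{\theta_{u,v}-a/q}\gg e^{-K(a+q)\nm{u}^2}$ for all positive
integers $a,q$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Put $s=e^{\nm{v}}$ and $\varepsilon=e^{-2\nm{u}-2\nm{v}}$. The equation
$s+1/s=t_v=\alpha+(1+4/\Delta)/\alpha$ can be written as
\[
\Bigl(\frac s\alpha-1\Bigr)\Bigl(1-\frac1{s\alpha}\Bigr)
=\frac4{\Delta\alpha^2}.
\]
As $s\alpha>2$ and $\alpha>t_v/2$, we get $0<s/\alpha-1\ll\varepsilon$. Thus
$\lambda_{u,v}(v)=\nm{v}+O(\varepsilon)$, and by symmetry
$\lambda_{v,u}(u)=\nm{u}+O(\varepsilon)$. For these two forms the right side of
\eqref{eq:det} is $O((\nm{u}+\nm{v})\varepsilon)$, which suffices.

(ii) For $\lambda_{u,v}$ and $\lambda_{u,-v}$, the right side of \eqref{eq:det}
is $\nm{u}\log(1+4/\Delta)\gg e^{-2\nm{u}}$.

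(iii) Let $n$ and $m$ be the values of $a\xi+q\eta$ at $u$ and $v$. They are
positive integers, and $n\ll(a+q)\nm{u}$. Put $\beta=\alpha^nr^{-m}$. Then
\eqref{eq:det}, with $\lambda^*=(a/q)\xi+\eta$, gives
\[
\abs{\theta_{u,v}-a/q}\asymp\abs{\log\beta}/q .
\]
The conjugate $\beta'$ of $\beta$ satisfies
$\beta\beta'=(1+4/\Delta)^n\in(1,2^n)$, so $\beta\ne1$. Hence
$\Delta^n(\beta-1)$ is a nonzero element of $\ZZ[r]$, and taking its norm gives
\[
\Delta^{2n}\,\abs{\beta-1}\,\abs{\beta'-1}\ge1 .
\]
If $\frac12\le\beta\le2$, then $0<\beta'<2^{n+1}$, and so
$\abs{\log\beta}\gg\abs{\beta-1}\gg(2\Delta^2)^{-n}$. For other $\beta$ the
bound $\abs{\log\beta}\gg(2\Delta^2)^{-n}$ is trivial. Since
$\log q+n\log(2\Delta^2)\ll(a+q)\nm{u}^2$, the claim follows.
\end{proof}

\subsection{Arcs of nearly rational slope}

For $0\le\xi<b$ let $\theta(\xi)$ be minus the right derivative of $f$ at $\xi$.
This function is nondecreasing, and $\theta(\xi)\asymp1$. Let $H\ge1$. The
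abscissae of the points $\hat u$, with $u\in\Quad$ primitive and $\nm{u}\le H$,
include $0$ and $b$. They cut $[0,b)$ into $O(H^2)$ intervals, closed on the
left and open on the right, which we call the \emph{cells of order $H$}.

\begin{lemma}\label{lem:cells}
Suppose the ends of a cell of order $H$ come from $u$ and $v$, where
$\nm{u}\le\nm{v}$. Then $u,v$ are neighbours, the cell has length
$O(1/(H\nm{u}))$, and $\theta(\xi)=\theta_{u,v}+O(e^{-H})$ throughout the cell.
\end{lemma}

\begin{proof}
No lattice point of norm at most $H$ lies strictly between the rays through $u$
and $v$. So the triangle $0,u,v$ contains no lattice points but its vertices,
and $u,v$ are neighbours. For the same reason
$\nm{u}+\nm{v}\ge\nm{u+v}>H$, and so $\nm{v}>H/2$.

By concavity, the line through $\hat u$ and $\hat v$ meets the vertical axis at
a height $c\ge b$. The length of the cell is
$\abs{\det(\hat u,\hat v)}/c=1/(c\nm{u}\nm{v})$. Finally, $\theta(\xi)$ lies
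between $\theta_{u,v}$ and $\theta_{v,u}$ on the cell, and
Proposition~\ref{prop:slopes}(i) applies.
\end{proof}

Let $Q$ be large. For a reduced fraction $a/q$ with $1\le q\le Q$, put
\[
I(a/q)=\Bigl\{\xi\in[0,b):\Bigl|\theta(\xi)-\frac aq\Bigr|\le\frac1{qQ}\Bigr\}.
\]
This is an interval, possibly empty, because $\theta$ is monotone.

\begin{lemma}\label{lem:intervals}
For all sufficiently large $Q$:
\begin{enumerate}
\item[(i)] $I(a/q)$ has length $O\bigl(q^{1/2}(\log Q)^{-3/2}\bigr)$;
\item[(ii)] for $T\ge1$, only $O(\log^22T)$ of the intervals $I(a/q)$ with
$T\le q<2T$ are nonempty.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $I=I(a/q)$ is nonempty, so that $1\le a\ll q$. Take
$H=\frac13\log Q$. On $I$ the function $\theta$ varies by at most $2e^{-3H}$.
Between adjacent cells of order $H$ it jumps by $\gg e^{-2H}$, by
Proposition~\ref{prop:slopes}(ii). So $I$ lies in a single cell. With $u,v$ as
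in Lemma~\ref{lem:cells}, that lemma and Proposition~\ref{prop:slopes}(iii) give
\[
e^{-K(a+q)\nm{u}^2}\ll\abs{\theta_{u,v}-a/q}\ll e^{-H}.
\]
As $H$ is large, $q\nm{u}^2\gg H$. The cell therefore has length
$\ll1/(H\nm{u})\ll q^{1/2}H^{-3/2}$.

(ii) Now take $H=2\log2T$. If $I(a/q)$ meets the cell of order $H$ given by
$u,v$, then $a/q=\theta_{u,v}+O(T^{-2})$ by Lemma~\ref{lem:cells}. Distinct
fractions with denominators below $2T$ differ by more than $(2T)^{-2}$. So each
of the $O(H^2)$ cells accounts for $O(1)$ fractions.
\end{proof}

\section{Fractional parts and lattice points}\label{sec:lattice}

Let $\psi(z)=z-\lfloor z\rfloor-\frac12$.

\begin{lemma}[Vinogradov]\label{lem:blocks}
Let $a/q$ be a reduced fraction, and let $F$ be a real function on a bounded
interval $J$ whose difference quotients all lie within $q^{-2}$ of $-a/q$. Then
\[
\sum_{m\in J\cap\ZZ}\psi(F(m))\ll\frac{\abs{J}}q+q .
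\]
\end{lemma}

\begin{proof}
It is enough to show that any $q$ consecutive integers $m,\dots,m+q-1$ of $J$
contribute $O(1)$. For $0\le j<q$, the value $F(m+j)$ is within $1/q$ of
$z_j=F(m)-aj/q$. Since $\psi(z)-z$ is nonincreasing,
\[
\psi(z_j+1/q)-2/q\le\psi(F(m+j))\le\psi(z_j-1/q)+2/q .
\]
Sum over $j$. As $aj$ runs through all residues modulo $q$, Hermite's identity
$\sum_{k=0}^{q-1}\psi(z+k/q)=\psi(qz)$ shows that the outer sums are
$\psi(qF(m))\mp2$.
\end{proof}

\begin{thm}[cf.\ {\cite[Thm.~12]{Risager}}]\label{thm:lattice}
For $R\ge2$,
\[
N(R)=AR^2+O\left(\frac R{(\log R)^{3/2}}\right).
\]
\end{thm}

\begin{proof}
We may assume that $R$ is large. Put $F(\xi)=Rf(\xi/R)$. Counting by columns,
\[
N(R)=\sum_{1\le m\le bR}\bigl(\lfloor F(m)\rfloor+1\bigr)
=\sum_{1\le m\le bR}\bigl(F(m)+\tfrac12\bigr)-\sum_{1\le m\le bR}\psi(F(m)).
\]
The right derivative of $F$ is monotone and $O(1)$, and $F(0)=bR$, $F(bR)=0$.
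By the trapezoidal rule, the first sum on the right is therefore
\[
\int_0^{bR}F(\xi)\,d\xi-\tfrac12F(0)+\tfrac12bR+O(1)=AR^2+O(1).
\]

For the second sum take $Q=\sqrt R$. By Dirichlet's approximation theorem, the
finitely many nonempty intervals $I(a/q)$ cover $[0,b)$. Shrink them to disjoint
intervals with the same union, and dilate these by $R$. Since
$1/(qQ)\le q^{-2}$, Lemma~\ref{lem:blocks} applies on each piece. Grouping the
denominators into ranges $T\le q<2T$ and using Lemma~\ref{lem:intervals}, we
obtain
\[
\sum_{1\le m\le bR}\psi(F(m))
\ll\sum_{\substack{T=1,2,4,\dots\\ T\le Q}}
\left(\frac R{T^{1/2}(\log Q)^{3/2}}+T\right)\log^22T
\ll\frac R{(\log R)^{3/2}} .\qedhere
\]
\end{proof}

\section{Counting Markov triples}

It remains to pass to primitive vectors. Put $E(t)=N(t)-At^2$ for $t>0$.
M\"obius inversion gives $P(R)=\sum_{g\ge1}\mu(g)N(R/g)$, that is,
\[
P(R)-\frac{AR^2}{\zeta(2)}=\sum_{g\ge1}\mu(g)E(R/g).
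\]
The series converges absolutely, since $N(t)\ll t^2$ for all $t>0$. We cut it
into blocks
\[
S(D)=\sum_{D<g\le2D}\mu(g)E(R/g),\qquad D=2^jR/Y,\quad j\in\ZZ,
\]
where $2\le Y\le R$. For $j<0$, Theorem~\ref{thm:lattice} gives
$S(D)\ll R(\log Y+\abs{j})^{-3/2}$. Hence
\begin{equation}\label{eq:split}
P(R)-\frac{AR^2}{\zeta(2)}\ll\frac R{\sqrt{\log Y}}
+\sum_{j\ge0}\abs{S(2^jR/Y)} .
\end{equation}
For the other blocks, note that $N(R/g)$ and $AR^2/g^2$ are monotone in the real
variable $g$, so that
\begin{equation}\label{eq:variation}
g\mapsto E(R/g)\text{ has supremum norm and total variation }O(R^2/D^2)
\text{ on }[D,2D].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For large $y$ and some $c\in(0,1)$ we have
$\sum_{n\le y}\mu(n)\ll ye^{-\omega(y)}$, where
\[
\omega(y)=c(\log y)^{3/5}(\log\log y)^{-1/5}
\]
by the Vinogradov--Korobov bound \cite[Chap.~V, \S5, Satz~3]{Walfisz}. Under the
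quasi-Riemann hypothesis the same holds with $\omega(y)=c\log y$, by
Littlewood's classical argument \cite[\S\S14.2, 14.25]{Titchmarsh}.

In either case choose $Y=\exp(\frac12\omega(\sqrt R))\le R^{1/4}$. For
$D\ge R/Y\ge\sqrt R$, partial summation and \eqref{eq:variation} give
\[
S(D)\ll\frac{R^2}{D^2}\cdot De^{-\omega(\sqrt R)}=\frac{R^2}{DY^2}.
\]
The sum in \eqref{eq:split} is thus $O(R/Y)$, and
\[
P(R)=\frac{AR^2}{\zeta(2)}+O\bigl(R\,\omega(\sqrt R)^{-1/2}\bigr).
\]
By \eqref{eq:MP}, the two choices of $\omega$ give \eqref{eq:first} and
\eqref{eq:second}, with $C=A/(2\zeta(2))=3A/\pi^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unconditional}]
We use the estimate
\begin{equation}\label{eq:short}
\sum_{y<n\le y+h}\mu(n)\ll\frac h{(\log y)^2}
\qquad(y\ge2,\quad y^{2/3}\le h\le y).
\end{equation}
This is a weak form of the theorem of Motohashi \cite{Motohashi} and Ramachandra
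\cite{Ramachandra}, which allows any exponent above $7/12$ in place of $2/3$ and
saves any power of $\log y$; see \cite[Remark~4]{Ramachandra} or
\cite[Sec.~2.1]{MT}.

Choose $Y=R^{1/10}$ and let $D\ge R^{9/10}$. Cut $(D,2D]$ into
$\lfloor D^{1/4}\rfloor$ intervals $(y,y+h]$ of equal length $h\asymp D^{3/4}$.
On each of them replace $E(R/g)$ by $E(R/y)$. By \eqref{eq:variation} this
changes $S(D)$ by $O(hR^2/D^2)$ in total. We have $E(t)\ll t$ for all $t>0$, by
Theorem~\ref{thm:lattice} for $t\ge2$ and trivially for $t<2$. So
\eqref{eq:short} gives
\[
S(D)\ll\frac Dh\cdot\frac RD\cdot\frac h{(\log D)^2}+\frac{hR^2}{D^2}
\ll\frac R{(\log D)^2}+\frac{R^2}{D^{5/4}} .
\]
The sum in \eqref{eq:split} is therefore $O(R/\log R+R^{7/8})$. Hence
$P(R)=AR^2/\zeta(2)+O(R/\sqrt{\log R})$, and \eqref{eq:second} follows from
\eqref{eq:MP}.
\end{proof}

\end{document}
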